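\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Exact summation of finite size corrections]{Exact summation of the finite size corrections to spacing distributions in random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Mays characterised the order $1/N^2$ correction to the spacing distribution for the thinned eigenvalues of random unitary matrices. We determine the whole $1/N$ series, and its sum, for the circular $\beta$ ensemble with any $\beta>0$. The series is Borel summable, and its Borel sum is exactly the finite $N$ distribution, for every $N$ and every spacing less than the circumference. For integer $\beta$ the series converges on this whole range. For all other $\beta$ it diverges, except possibly at a discrete set of spacings, and we find the rate of growth of its coefficients. Each coefficient is obtained from the limiting distribution by a linear differential operator which does not involve the thinning parameter.
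\end{abstract}

\maketitle

\section{Introduction}

The large Riemann zeros are believed to share the local statistics of the eigenvalues of large random unitary matrices. At heights accessible to computation there is a visible discrepancy. Following Keating and Snaith \cite{KS}, Bogomolny et al.~\cite{BBLM} modelled it by the finite size corrections for $N\times N$ Haar distributed unitary matrices. The effective value of $N$ grows only logarithmically with the height, and is about $11$ near zero number $10^{23}$. It is therefore natural to ask what an expansion in $1/N$ says about a fixed $N$.

Forrester and Mays \cite[Props.~3.1 and 3.4]{FM} characterised the order $1/N^2$ term of the spacing distribution by a linear differential equation with Painlev\'e~V coefficients. They allowed for a thinning in which each eigenvalue is kept with probability $\xi$. Unitary matrices are the case $\beta=2$ of the circular $\beta$ ensemble, and the cases $\beta=1,4$ were treated in \cite{BFM}. For these three values, Forrester and Shen \cite{FS1} showed that the first correction is obtained from the limit by a second order differential operator, a structure familiar from the soft edge \cite{Bo}. They gave evidence that this persists for general $\beta$. Operators for the next two orders at $\beta=2$ are reported in \cite[\S 2.4]{FS2}.

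Less is known about the series as a whole. For $\beta=2$ its convergence can be read off from the correlation kernel. Convergence for individual correlation functions, with $\beta=1$ or $\beta$ even, is shown in \cite{FS2}. Spacing distributions involve the correlations of all orders at once, and the passage to them is not addressed there.

Our objective is to sum the series for every $\beta>0$. We show that it determines the finite $N$ spacing distribution exactly, with no remainder and no restriction on the spacing. It does so as a convergent series when $\beta$ is an integer, and as a divergent but Borel summable series otherwise.

Section \ref{S2} states the results. In Section \ref{S3} we take $\beta$ off the real axis, where the spacing distribution has a series representation that makes sense for complex $N$. (For the limiting two-point function, analyticity in $\beta$ was proved by other means in \cite{LQVV}.) Section \ref{S4} returns to real $\beta$ by a Cauchy integral and carries out the summation. The differential operators are constructed in Section \ref{S5}.

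\section{Spacing distributions}\label{S2}

\subsection{The finite $N$ corrections and their sum}

Put $\tau=\beta/2$ and
$$
S(x)=2\sin\frac x2,\qquad T(x)=\frac{S'(x)}{S(x)},\qquad \Delta(x)=\prod_{i<j}|S(x_i-x_j)|,
$$
$$
Z_n(a)=\frac1{n!}\int_{(0,2\pi)^n}\Delta(x)^{2\tau}\prod_{j=1}^nS(x_j)^a\,dx .
$$
The circular $\beta$ ensemble has eigenangle density $\Delta^\beta/(N!\,Z_N(0))$. Scale the mean spacing to unity, so that the circumference is $N$. Let $p_N(m;s)$ be the density of the distance from an eigenvalue to its $(m+1)$-th neighbour on the right, and set
$$
\cP_N(s;\xi)=\sum_m(1-\xi)^mp_N(m;s),\qquad 0<s<N .
$$
Then $\xi\cP_N$ is the nearest neighbour spacing density after thinning, and $\xi=0$ gives the two-point correlation. With $\theta=2\pi s/N$, $n=N-2$ and $\omega=1-\xi\chi_{(0,\theta)}$,
\begin{equation}\label{P}
\cP_N=\Big(\frac{2\pi}N\Big)^2\frac{S(\theta)^{2\tau}}{Z_N(0)\,n!}\int_{(0,2\pi)^n}\Delta(x)^{2\tau}\prod_{j=1}^n\omega(x_j)\,|S(x_j)S(x_j-\theta)|^{2\tau}\,dx .
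\end{equation}

\begin{theorem}\label{main}
Let $\beta>0$ and $\xi\in\mathbb C$. For $s>0$ there is an asymptotic expansion
\begin{equation}\label{series}
\cP_N(s;\xi)\sim\sum_{j\ge0}\frac{\cP^{(j)}(s;\xi)}{N^{2j}},
\end{equation}
whose coefficients are analytic in $s$ and have the following properties.

\smallskip
\noindent{\rm(a)} The series $\mathcal B(t)=\sum_j\cP^{(j)}(s;\xi)\,t^{2j}/(2j)!$ converges near $t=0$ and continues analytically along $[0,\infty)$. For every integer $N\ge2$ and every $0<s<N$,
$$
\cP_N(s;\xi)=N\int_0^\infty e^{-Nt}\mathcal B(t)\,dt .
$$

\noindent{\rm(b)} If $\beta$ is an integer, \eqref{series} converges absolutely to $\cP_N(s;\xi)$ for the same $N$ and $s$.

\smallskip
\noindent{\rm(c)} The limit
$$
\Lambda(s;\xi)=\lim_{j\to\infty}\frac{(-1)^j(\pi\beta)^{2j}}{(2j-1)!}\,\cP^{(j)}(s;\xi)
$$
exists and is analytic in $s>0$, and
$$
\lim_{s\to0^+}\frac{\Lambda(s;\xi)}{s^\beta}=\frac2\pi\,c_\beta\sin\pi\beta,\qquad
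c_\beta=\frac{(\pi\beta)^\beta\,\Gamma(1+\beta/2)^3}{\Gamma(1+\beta)\Gamma(1+3\beta/2)} .
$$
Hence if $\beta$ is not an integer, \eqref{series} diverges for all $N$, for every $s$ outside a set with no accumulation point in $[0,\infty)$.

\smallskip
\noindent{\rm(d)} We have $\cP^{(j)}=\cD_j\cP^{(0)}$, where the linear differential operators $\cD_j$ are given by the recurrence \eqref{Drec}. Their coefficients are polynomials in $s$, $\beta$ and $1/\beta$, independent of $\xi$.
\end{theorem}

We write $C,c$ for positive constants which may change from line to line.

\subsection{A differential equation}

The starting point is an equation for the averaged characteristic polynomial, of the type found by Kaneko \cite{Ka}.

\begin{prop}\label{pde}
Let $t_1<\dots<t_p<t_1+2\pi$, $\Re\tau>0$ and $\Re a_i>-1$. Let $v(x)$ be $\prod_i|S(x-t_i)|^{a_i}$ multiplied by a fixed constant on each arc between consecutive $t_i$. Then
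$$
\Phi=\frac1{n!}\int_{(t_1,t_1+2\pi)^n}\Delta(x)^{2\tau}\prod_{j=1}^n v(x_j)S(x_j-y)\,dx
$$
satisfies
$$
\tau\partial_y^2\Phi+\sum_iT(y-t_i)(a_i\partial_y-\partial_{t_i})\Phi+\frac n4\Big(\tau n+1+\sum_ia_i\Big)\Phi=0 .
$$
\end{prop}

\begin{proof}
Mapping the arcs affinely onto fixed intervals shows that all terms are holomorphic in $\tau$ and the $a_i$. So we may assume that their real parts are large. With $\Pi=\prod_jS(x_j-y)$, we then have
$$
\int\sum_j\partial_{x_j}\Big(T(y-x_j)\,\Pi\,\Delta^{2\tau}\prod_lv(x_l)\Big)dx=0 .
$$
We use $S''=-S/4$, and the identity
$$
T(u_1)T(u_2)+T(u_2)T(u_3)+T(u_3)T(u_1)=\tfrac14,\qquad u_1+u_2+u_3=0 .
$$
Differentiating $T(y-x_j)\Pi$ gives $n\Pi/4$. Differentiating $\Delta^{2\tau}$ gives
$$
2\tau\sum_{j<l}\big(T(y-x_j)T(y-x_l)+\tfrac14\big)\Pi=\tau\big(\partial_y^2+\tfrac14n^2\big)\Pi .
$$
The factors involving $t_i$ give $a_in/4+T(y-t_i)(a_i\partial_y-\partial_{t_i})$ applied to the integrand of $\Phi$.
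\end{proof}

\section{Series formulae for non-real $\beta$}\label{S3}

In this section $\Re\tau>0$, $\epsilon=|\Im\tau|$, and $K$ stands for $k+2$. Estimates are uniform for $\tau$ near a fixed $\tau_0>0$.

\subsection{Frobenius expansion}

In Proposition \ref{pde} take $t_1=0$, $t_2=\theta$ and $v(x)=\omega(x)S(x)^a|S(x-\theta)|^b$. Translation invariance gives $\partial_{t_1}=-\partial_y-\partial_\theta$. So with $Q=S(y)S(y-\theta)$, and primes denoting $y$ derivatives,
\begin{equation}\label{ode}
S(\theta)\partial_\theta\Phi=Q\Big(\tau\Phi''+\big((a+1)T(y)+bT(y-\theta)\big)\Phi'+\frac n4(\tau n+a+b+1)\Phi\Big).
\end{equation}
The right hand side preserves the span of $e^{imy}$, $m=-n/2,\dots,n/2$, since the coefficients of $e^{\pm i(n/2+1)y}$ cancel. Thus \eqref{ode} is a linear system of size $n+1$, with a regular singularity at $\theta=0$ and no other singularity in $|\theta|<2\pi$. At $\theta=0$ the right hand side is triangular with respect to the order of vanishing at $y=0$, with eigenvalues
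$$
e_k=\tau k(k-1)+k(a+b+1),\qquad 0\le k\le n .
$$
If no two of these differ by an integer, the Frobenius method gives
\begin{equation}\label{frob}
\Phi=\sum_{k=0}^nA_k\Phi_k,\qquad \Phi_k=\theta^{e_k}\big(\phi_k(y)+{\rm O}(\theta)\big),\qquad \phi_k=y^k+{\rm O}(y^{k+1}).
\end{equation}
The case we need is
\begin{equation}\label{phys}
a=2\tau-1,\qquad b=2\tau ,
\end{equation}
for then $n!\,\Phi(0,\theta)$ is the integral in \eqref{P}. Here $e_k=\tau k(k+3)$, so \eqref{frob} holds for all non-real $\tau$. The computation of the $A_k$ follows the lines of \cite{DF,Mi,FR}.

\begin{prop}\label{conn}
Assume \eqref{phys} and $\epsilon>0$. Then $A_k=\gamma_kZ_{N-K}(2\tau K)$, where $\gamma_k$ is independent of $N$ and holomorphic in $\tau$. Moreover $\gamma_0=1$ and $|\gamma_k|\le|I_k|\,(Ce^{Ck\epsilon}/\epsilon^2)^k$, where
$$
I_k=\frac1{k!}\prod_{j=0}^{k-1}\frac{\Gamma((j+2)\tau)\Gamma(1+(j+2)\tau)\Gamma(1+(j+1)\tau)}{\Gamma(1+(k+j+3)\tau)\Gamma(1+\tau)} .
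$$
\end{prop}

\begin{proof}
The coefficient $A_k$ is holomorphic in $(\tau,a,b)$ on the connected set where $\Re\tau>0$, $\Re a,\Re b>-1$ and no two exponents differ by an integer. It therefore suffices to find it for real parameters in the non-empty open region
$$
a+b+2\tau(k-1)<-1<a+b+2\tau k .
$$
There $e_k$ is the smallest exponent, so $A_k\phi_k=\lim_{\theta\to0}\theta^{-e_k}\Phi$.

Move the $x_j$ to $(-\pi,\pi)$, which introduces the factors $\operatorname{sgn}x_j$, and order them by absolute value. The integrand is then at most $C\prod_j|x_j|^{a+2\tau(j-1)}|x_j-\theta|^b$. Put $x_j=\theta u_j$ for $j\le k$. The first $k$ factors of the bound become integrable functions of $u_j\in\mathbb R$ times powers of $\theta$, and the others converge in $L^1(-\pi,\pi)$. By dominated convergence, reading off the coefficient of $y^k$,
$$
A_k=(-1)^kZ_{n-k}(a+b+1+2\tau k)\sum_{p+m+r=k}(-1)^p(1-\xi)^mI(p,m,r).
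$$
Here $I(p,m,r)$ is the integral of $\prod_j|u_j|^a|u_j-1|^b\prod_{i<j}|u_i-u_j|^{2\tau}$ over ordered configurations with $p$, $m$, $r$ points in $(-\infty,0)$, $(0,1)$, $(1,\infty)$ respectively.

Now fix $k-1$ points $u_j$, with counts $p,m,r$. The integral of
$$
(u+i0)^a(u-1+i0)^b\prod_j(u-u_j+i0)^{2\tau}
$$
over $u\in\mathbb R$ vanishes by Cauchy's theorem. Integrate over the $u_j$ and take real and imaginary parts. With $[x]=\sin\pi x$, this gives
$$
\frac{[\tau(r+1)]\,I(p,m,r+1)}{[a+\tau(p+m)]}=-\frac{[\tau(m+1)]\,I(p,m+1,r)}{[a+b+\tau(k-1+m)]}=\frac{[\tau(p+1)]\,I(p+1,m,r)}{[b+\tau(m+r)]}.
$$
So $I(p,m,r)$ is $I(0,k,0)$ times at most $2k$ ratios of sines. At \eqref{phys}, $I(0,k,0)=I_k$ by Selberg's formula \cite[Ch.~4]{Fo}. Each sine is then $\pm[\tau j]$ with $1\le j\le2k+2$, and $\epsilon\le|[\tau j]|\le e^{\pi j\epsilon}$.
\end{proof}

Let $G(m)=\prod_{j=0}^{m-1}\Gamma(1+j\tau)$. The Morris integral \cite[Eq.~(4.4)]{Fo} gives
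\begin{equation}\label{morris}
\frac{Z_{N-K}(2\tau K)}{Z_N(0)}=\Big(\frac{\Gamma(\tau)}{2\pi}\Big)^K\frac{G(K)^2}{G(2K)}\,r_K(N),\qquad r_K(N)=\prod_{j=0}^{K-1}\frac{\Gamma(1+\tau(N+j))}{\Gamma(\tau(N-j))}.
\end{equation}
Note that $r_K(N)=0$ for integers $1\le N<K$. The sum over $k$ may therefore be extended to infinity.

\subsection{Elliptic parametrisation}

To control this sum up to $\theta=2\pi$ we use the elliptic nome, as Zamolodchikov did for conformal blocks \cite{Za}. This turns \eqref{ode} into a form of the non-stationary Heun equation, whose series solutions are studied in \cite{AL}. See \cite{LF} for convergence of related series at non-real coupling. Define
$$
y(w,q)=4\sum_{m=1,3,5,\dots}\frac{(-1)^{(m-1)/2}q^m(w^m+2+w^{-m})}{m(1+q^{2m})},\qquad\theta(q)=y(1,q).
$$
Let $\varkappa$ and $\mathbf K$ be the modulus and quarter period for the nome $q^2$. Integrating the Fourier series of $\operatorname{cn}$ \cite[Ch.~22]{WW} shows that
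$$
\sin(y/2-\theta/4)=\varkappa\operatorname{sn}(\mathbf K-2\mathbf Ku/\pi)\quad\text{at }w=e^{iu}.
$$
In particular $\varkappa=\sin(\theta/4)$. Put $D=w\partial_w$ and $\Theta=(2\mathbf K/\pi)^2$. The formula $d\log q^2/d\varkappa=\pi^2/(2\varkappa(1-\varkappa^2)\mathbf K^2)$ and the product for $\operatorname{cn}$ give
\begin{equation}\label{ell}
(Dy)^2=\Theta\,Q,\qquad q\frac{d\theta}{dq}=\Theta\,S(\theta),
\end{equation}
$$
Dy=4q(w-w^{-1})\prod_{m\ge1}\frac{(1-q^{4m})^2(1-q^{4m}w^2)(1-q^{4m}w^{-2})}{(1+q^{4m-2})^2(1+q^{4m-2}w^2)(1+q^{4m-2}w^{-2})}.
$$

Set $z_1=1/w$ and $z_2=qw$. Then $y/z_2$ and $Dy/z_2$ are holomorphic in the bidisc $|z_1|,|z_2|<1$, even in $z_2$, and equal to $4$ at the origin. The second has no zeros, by the product formula. Nor has the first, by \eqref{ell} and its value $4(1+z_1)^2$ at $z_2=0$.

For $0<|\theta|<2\pi$, the function $\sin^2(\theta/4)$ omits $0$ and $1$. The map $q^2\mapsto\varkappa^2$ is a covering of $\mathbb C\setminus\{0,1\}$ by the punctured unit disc. So the local inverse $q(\theta)=\theta/16+\cdots$ extends to an odd holomorphic map from $|\theta|<2\pi$ into $|q|<1$, vanishing only at $0$.

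\begin{prop}\label{block}
Assume \eqref{phys} and $\epsilon>0$, and put $\mu=(N^2-4)/4$. Then
$$
\Phi_k(0,\theta)=4^k16^{e_k}q^{e_k+k}f_k(q,\mu),\qquad q=q(\theta),
$$
where $f_k$ is holomorphic in $|q|<1$, $\mu\in\mathbb C$ and $\tau$. It is even in $q$, its coefficient of $q^{2l}$ is a polynomial of degree at most $l$ in $\mu$, and $f_0(0,\mu)=1$. For fixed $r<1$ and $M$,
$$
|f_k|\le\exp\big(C(k+1)\epsilon^{-1}+C\epsilon^{-2}\big)\qquad\text{if }|q|\le r,\ |\mu q^2|\le M .
$$
\end{prop}

\begin{proof}
Equation \eqref{ode} now reads $S(\theta)\partial_\theta\Phi=\tau(Q\Phi''+2Q'\Phi'+\mu Q\Phi)$. By \eqref{ell}, the function $\Psi=\Phi(y(w,q),\theta(q))$ satisfies
\begin{equation}\label{heun}
q\partial_q\Psi=\tau D^2\Psi+B\,D\Psi+\tau\mu E\,\Psi,\qquad B=\frac{3\tau D^2y+q\partial_qy}{Dy},\quad E=(Dy)^2 .
\end{equation}
Both $B$ and $E/z_2^2$ are holomorphic in the bidisc and even in $z_2$, and $B(0,0)=3\tau+1$.

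For any $\mu\in\mathbb C$ we seek a solution $q^{e_k}z_2^kH$, with $H=\sum c_{ij}z_1^iz_2^j$ and $c_{00}=1$. Write $m=k+j-i$, $m'=k+j'-i'$ and $h=(m-k)(m+k+3)$. Then \eqref{heun} is equivalent to
\begin{equation}\label{rec}
(i-\tau h)\,c_{ij}=\sum_{(i',j')\ne(i,j)}\big(m'B_{i-i',j-j'}+\tau\mu E_{i-i',j-j'}\big)c_{i'j'},
\end{equation}
where subscripts on $B$ and $E$ denote Taylor coefficients. Let $\nu=i+j\ge1$. We have
$$
|i-\tau h|\ge c\epsilon(i+|h|),\qquad i+|h|\ge\nu/2,\qquad |m|\le|h|^{1/2}+k+3 .
$$
The last holds because $(m+\frac32)^2=h+(k+\frac32)^2$. Hence \eqref{rec} determines the $c_{ij}$, and
$$
\frac{1+|m|}{|i-\tau h|}\le\frac C\epsilon\Big(\frac{k+1}\nu+\frac1{\sqrt\nu}\Big).
$$

Take $\rho_1=r^{1/4}$ and $\rho_2=|q|r^{-3/4}$, so that $\rho_2\le r^{1/4}$ and $|\mu|\rho_2^2\le C$. Let $M_\nu$ be the maximum of $|c_{ij}|\rho_1^i\rho_2^j$ over $i+j\le\nu$. Since $|m'-m|\le(i-i')+(j-j')$, \eqref{rec} gives
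$$
M_\nu\le M_{\nu-1}\max\Big(1,\frac{C(k+1)}{\epsilon\nu}\Big)\max\Big(1,\frac C{\epsilon\sqrt\nu}\Big).
$$
As $\prod_\nu\max(1,A/\nu)\le e^A$, it follows that $\sup_\nu M_\nu\le\exp(C(k+1)/\epsilon+C/\epsilon^2)$. In particular $H$ converges in the whole bidisc. Define
$$
f_k=\frac1{2\pi i}\oint_{|w|=R}w^kH\,\frac{Dy}y\,\frac{dw}w,\qquad1<R<1/|q| .
$$
The choice $R=r^{-1/2}$ gives the stated bound. The parity and degree follow from \eqref{rec}, as does $f_0(0,\mu)=1$.

It remains to identify $\Phi_k$ for integer $N$. As a function of $(z_1,z_2)$ it is $q^{e_k}$ times a power series, and it solves \eqref{heun}. For the monomial $q^{e_k}z_1^iz_2^j$, the factor on the left of \eqref{rec} is $i-\tau h$ with $m=j-i$. This vanishes only for $(i,j)=(0,k)$, so such a solution is determined by its coefficient of $q^{e_k}z_2^k$. By \eqref{frob} that coefficient is $4^k16^{e_k}$. Finally, the curve $y(w,q)$, $|w|=R$, winds once around $y=0$, and Cauchy's formula gives $\Phi_k(0,\theta)$.
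\end{proof}

\subsection{Continuation to complex $N$}

Combining \eqref{P}, \eqref{morris} and the last two propositions, we have $\cP_N=s^{2\tau}F(N,s)$ for integer $N$, where
\begin{equation}\label{F}
F=\sum_{k\ge0}F_k,\qquad F_k=\alpha_k\,g_K(N)\Big(\frac{S(\theta)}\theta\Big)^{2\tau}(Nq)^{e_k+k}f_k(q,\mu),
\end{equation}
$$
\alpha_k=(2\pi)^{2+2\tau}4^k16^{e_k}\gamma_k\Big(\frac{\Gamma(\tau)}{2\pi}\Big)^K\frac{G(K)^2}{G(2K)},\qquad g_K(N)=\frac{r_K(N)}{N^{K+\tau K(K-1)}}.
$$
The terms make sense for complex $N$ and $s$, with $\log(Nq)=\log(2\pi s)+\log(q(\theta)/\theta)$. Every factor other than $g_K$ is even in $N$ and holomorphic for $|N|>|s|$, including at $N=\infty$. Also $g_K(N)\to\tau^{K+\tau K(K-1)}$ as $N\to\infty$. Write $F_k(\infty,s)$ for the limit of $F_k$.

Fix $N_0>s_0>0$ and let
\begin{equation}\label{dom}
N\in\Sigma=\{|N|\ge N_0,\ |\arg N|\le3\pi/4\},\qquad0<|s|\le s_0,\quad|\arg s|\le\pi .
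\end{equation}
Then $|q|\le r$ for some $r<1$, and $Nq$ and $\mu q^2$ are bounded. Let $\Sigma_+$ be the part of $\Sigma$ with $\arg N\ge\pi/4$. For $N\in\Sigma_+$ we take $-N=Ne^{-i\pi}$, which lies in $\Sigma$.

\begin{prop}\label{est}
There is $\eta>0$ such that, for non-real $\tau$ with $|\tau-\tau_0|\le2\eta$ and uniformly on \eqref{dom},
\begin{equation}\label{b1}
|F_k(N,s)|\le\exp(C\epsilon^{-2}-ck^2).
\end{equation}
For $N\in\Sigma_+$,
\begin{equation}\label{b2}
\sum_k|F_k(N,s)-F_k(-N,s)|\le\exp(C\epsilon^{-2})\,|e^{2\pi i\tau N}| ,
\end{equation}
and as $N\to\infty$ in $\Sigma_+$,
\begin{equation}\label{b3}
\frac{F(N,s)-F(-N,s)}{e^{2\pi i\tau N}}\to\lambda(s):=2i\sum_k\Big(\sum_{j<K}\sin2\pi\tau j\Big)F_k(\infty,s).
\end{equation}
\end{prop}

\begin{proof}
Stirling's formula gives
$$
\log G(m)=\tfrac12\tau m^2\log(\tau m)-\tfrac34\tau m^2+{\rm O}(m\log m).
$$
So both $|I_k|$ and $|G(k)^4/G(2k)|$ equal $4^{-k^2\Re\tau}e^{{\rm O}(k\log k)}$. Together they cancel the factor $16^{e_k}$ in $\alpha_k$. Thus for any $\delta>0$, if $\eta$ is small enough,
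\begin{equation}\label{af}
|\alpha_kf_k|\le|G(k)|^{-2}\exp(\delta k^2+C_\delta\epsilon^{-2}).
\end{equation}

Consider first large $N$. For $N\in\Sigma$ with $|N|\ge1$,
$$
\Big|\frac{\Gamma(1+\tau(N+j))}{\Gamma(\tau(N-j))}\Big|\le C^{j+1}(|N|+j)^{2j\Re\tau+1}.
$$
For $j\le|N|/2$ this follows by integrating $(\Gamma'/\Gamma)(\tau(N+t))=\log|N|+{\rm O}(1)$ over $-j\le t\le j$. For $j>|N|/2$, apply Stirling's formula to the numerator, and use $\log|1/\Gamma(\zeta)|\le-\Re\zeta\,\log j+{\rm O}(j)$ for $\zeta={\rm O}(j)$. With \eqref{af} at $\delta=1$ we obtain
$$
|F_k|\le\exp(C\epsilon^{-2})\,C^{K^2}\big(K^{-1}+|N|^{-1}\big)^{k^2\Re\tau}.
$$
This proves \eqref{b1} for $|N|\ge N_1$, where $N_1$ does not change if $\eta$ is decreased.

For $|N|\le N_1$ the reflection formula gives
$$
|r_K(N)|\le|G(K)|^2\exp(C\epsilon K^2+C_{N_1}K\log K).
$$
The arguments of $N$ and $Nq$ are bounded. So for small $\eta$, \eqref{af} yields
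$$
|F_k|\le r^{k^2\Re\tau}\exp(3\delta k^2+C\epsilon^{-2}).
$$
Choosing $\delta$ small in terms of $r$ completes the proof of \eqref{b1}.

For $N\in\Sigma_+$, the reflection formula also gives
$$
\frac{F_k(N,s)}{F_k(-N,s)}=\frac{g_K(N)}{g_K(-N)}=\prod_{j=0}^{K-1}\frac{1-e^{2\pi i\tau(N-j)}}{1-e^{2\pi i\tau(N+j)}} .
$$
For small $\eta$, $|e^{2\pi i\tau N}|$ lies between $e^{-C|N|}$ and $e^{-c|N|}$. If $N$ is large and $K\le|N|^{2/3}$, the product is therefore $1+{\rm O}(Ke^{CK}|e^{2\pi i\tau N}|)$. For fixed $K$ it is
$$
1+e^{2\pi i\tau N}\Big(2i\sum_{j<K}\sin2\pi\tau j+{\rm o}(1)\Big).
$$
By \eqref{b1}, the terms with $K>|N|^{2/3}$ contribute at most $\exp(C\epsilon^{-2}-c|N|^{4/3})$. This proves \eqref{b2} and \eqref{b3}.
\end{proof}

\section{Summation of the finite $N$ corrections}\label{S4}

\subsection{Return to real $\beta$}

The terms of \eqref{F} can have poles at rational $\tau$, and the bounds above deteriorate near the real axis. Both difficulties are removed by a weight of the kind introduced by Carleman. We use the following fact, a consequence of the Blaschke condition.

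\smallskip
\noindent(U) \emph{A bounded holomorphic function in a right half plane which vanishes at all large integers is identically zero.}

\begin{prop}\label{real}
The function $F$ continues holomorphically in $\tau$ across the real axis near $\tau_0$. For $\tau$ near $\tau_0$ it is uniformly bounded on \eqref{dom}, it equals $s^{-2\tau}\cP_N$ for real $s$ and integers $N\ge\max(2,N_0)$, and
$$
F(N,s)-F(-N,s)={\rm O}(|e^{2\pi i\tau N}|)\quad\text{uniformly on }\Sigma_+ .
$$
At $\tau=\tau_0=\beta/2$ the limit $\lambda(s)$ in \eqref{b3} exists and is analytic in $s$, and $\lambda(s)\to2ic_\beta\sin\pi\beta$ as $s\to0^+$.
\end{prop}

\begin{proof}
Let $\mathcal R_\eta$ be the rhombus with vertices $\tau_0\pm\eta$ and $\tau_0\pm i\eta/4$. Put
$$
W_\eta(\tau)=\exp\big(-(\eta+\tau-\tau_0)^{-3}-(\eta-\tau+\tau_0)^{-3}\big).
$$
Since $\arctan\frac14<\frac\pi{12}$, the weight $W_\eta$ extends continuously to the closed rhombus, and $|W_\eta|\le\exp(-c\epsilon^{-3})$ on its boundary. For $\tau$ inside $\mathcal R_{2\eta}$ define
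$$
\widehat F(\tau)=\frac1{2\pi iW_{2\eta}(\tau)}\oint_{\partial\mathcal R_{2\eta}}\frac{W_{2\eta}(\tau')F(\tau')}{\tau'-\tau}\,d\tau' .
$$
By \eqref{b1} this is holomorphic in $(N,s,\tau)$ and bounded on \eqref{dom}, locally uniformly in $\tau$.

For integer $N$ and real $s$, \eqref{P} is holomorphic in $\Re\tau>0$. So Cauchy's formula gives $\widehat F=s^{-2\tau}\cP_N$. For non-real $\tau$ it follows from (U) that $\widehat F=F$, first for real $s$ and then for all $s$. Thus $\widehat F$ is the required continuation.

Now apply Cauchy's formula on $\mathcal R_\eta$ to
$$
W_\eta(\tau)\,e^{-2\pi i\tau N}\big(F(N,s)-F(-N,s)\big).
$$
By \eqref{b2} this is uniformly bounded on the boundary, which gives the ${\rm O}$ bound. By \eqref{b3} and dominated convergence, $\lambda(s)$ exists at $\tau_0$ and is given by the corresponding integral of $W_\eta\lambda$.

Finally let $s\to0^+$ with $\tau$ non-real. Then $F_k(\infty,s)\to0$ for $k\ge1$, while $F_0(\infty,s)\to\alpha_0\tau^{2+2\tau}=c_{2\tau}$. So $\lambda(s)\to2ic_{2\tau}\sin2\pi\tau$. This limit is holomorphic in the rhombus, and dominated convergence gives the last claim.
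\end{proof}

\subsection{Borel summation and growth of the coefficients}

We require two classical theorems.

\smallskip
\noindent\emph{Ramis--Sibuya} \cite[Ch.~XI]{HS}. Let $f$ be bounded and holomorphic on $\Sigma$, with $f(N)-f(-N)={\rm O}(e^{-c|N|})$ on $\Sigma_+$. Then $f(N)$ and $f(-N)$ have a common asymptotic series $\sum a_mN^{-m}$, necessarily even. For large $N$ with $|\arg N|\le\pi/2$ and all $M$,
\begin{equation}\label{gev}
\Big|f(N)-\sum_{m<M}a_mN^{-m}\Big|\le C^{M+1}M!\,|N|^{-M}.
\end{equation}

\noindent\emph{Nevanlinna--Sokal} \cite{So}. Suppose $f$ is holomorphic and satisfies \eqref{gev} throughout $\Re N>N_0$. Then $\mathcal B(t)=\sum a_mt^m/m!$ converges near $0$ and continues along $[0,\infty)$, and $f(N)=N\int_0^\infty e^{-Nt}\mathcal B(t)\,dt$ for $\Re N>N_0$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)} and {\rm(c)}]
By Proposition \ref{real} the first theorem applies to $f=s^\beta F$. This gives \eqref{series}, with $\cP^{(j)}=a_{2j}$. The coefficients do not depend on $N_0$, $s_0$ or $\eta$, since they are determined by the values at integer $N$. As $f$ is bounded, \eqref{gev} extends to all of $\Re N>N_0$ on increasing $C$. Given an integer $N>s$, choose $s<s_0<N_0<N$. The second theorem then gives (a).

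Next integrate $N^{2j-1}\big(f-\sum_{i\le j}a_{2i}N^{-2i}\big)$ around the boundary of the region $\Re N\ge0$, $|N|\ge N_0$. The result is
\begin{equation}\label{CH}
\pi i\,a_{2j}=\int_{iN_0}^{i\infty}N^{2j-1}\big(f(N)-f(-N)\big)\,dN+\int_{-iN_0}^{iN_0}N^{2j-1}f(N)\,dN ,
\end{equation}
with the last integral along the right half of the circle $|N|=N_0$. Hence $\cP^{(j)}$ is jointly holomorphic in $s$ and in $\tau$ near $\tau_0$.

The last integral is ${\rm O}(N_0^{2j})$. In the first, $f(it)-f(-it)=e^{-\pi\beta t}(s^\beta\lambda(s)+{\rm o}(1))$ as $t\to\infty$. Therefore the limit in (c) exists, and $\Lambda=s^\beta\lambda(s)/\pi i$. For non-integer $\beta$ this analytic function is non-zero for small $s$, so its zeros do not accumulate in $[0,\infty)$.
\end{proof}

\subsection{Convergence for integer $\beta$}

\begin{prop}\label{poly}
Let $\beta$ be a positive integer. Then $\cP_N$ extends to an entire function $\sum_dp_d(N)s^d$ of $s$. Each $p_d$ is a Laurent polynomial in $N$, the same for all $N\ge2$.
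\end{prop}

\begin{proof}
Let $M$ be the number of eigenangles in $(0,\theta)$ and put $\mathcal E_N(\theta)=\langle(1-\xi)^M\rangle$. Then $\xi^2\cP_N=\partial_s^2\mathcal E_N(2\pi s/N)$ \cite[\S8.1]{Fo}. It suffices to show that $\mathcal E_N$ is entire, with Taylor coefficients polynomial in $N$ and $\xi$.

Choose $K$ of these $M$ angles, and consider the sign of $\prod S(x-y)^\beta$, where $y$ runs over the chosen angles and $x$ over all the others. The sum $n_{M,K}$ of these signs over all choices depends only on $M$ and $K$. Also $n_{K,K}=1$, and $n_{M,K}=0$ for $K>M$. So there are polynomials $u_K(\xi)$ with $(1-\xi)^M=\sum_Ku_Kn_{M,K}$ for all $M$. Taking the average gives
\begin{equation}\label{incl}
\mathcal E_N=\sum_{K=0}^N\frac{u_K}{Z_N(0)}\int_{0<y_1<\dots<y_K<\theta}O_K\prod_{i<l}S(y_l-y_i)^\beta\,dy .
\end{equation}
Here, with $n=N-K$ and $m=\beta K$, $O_K$ is the symmetric entire function
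$$
O(y_1,\dots,y_m)=\frac1{n!}\int_{(0,2\pi)^n}\Delta(x)^\beta\prod_{i=1}^m\prod_{j=1}^nS(x_j-y_i)\,dx ,
$$
evaluated with each of $y_1,\dots,y_K$ repeated $\beta$ times. The $K$-th term of \eqref{incl} is entire and ${\rm O}(\theta^K)$. By \eqref{morris}, $O(0)/Z_N(0)$ is a constant times $r_K(N)$. Since $2\tau$ is an integer this is a polynomial in $N$, and it vanishes for $1\le N<K$.

It remains to treat $O/O(0)$, for which we use the uniqueness argument of \cite{Ka}. Apply Proposition \ref{pde} with $y=y_i$, the marked points being $0$ and the other $y_l$. Using translation invariance,
$$
\Big(\tau\partial_i^2+\sum_{l\ne i}T(y_i-y_l)(\partial_i-\partial_l)+T(y_i)\sum_l\partial_l+\frac n4(\tau n+m)\Big)O=0 .
$$
Multiply by $y_i^2$ and sum over $i$. The resulting operator does not lower the degree of a symmetric polynomial, and its degree preserving part is
$$
\tau\sum_iy_i^2\partial_i^2+2\sum_{i<l}\frac{y_i^2\partial_i-y_l^2\partial_l}{y_i-y_l}-(m-2)\sum_iy_i\partial_i .
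$$
This does not involve $N$. It is triangular on the monomial symmetric functions, and its diagonal entry for the partition $\kappa$ is
$$
\tau\sum_i\kappa_i(\kappa_i-1)+\sum_i(m+2-2i)\kappa_i\ge|\kappa| .
$$
It is therefore invertible in each positive degree. By induction on the degree, the Taylor coefficients of $O/O(0)$ are polynomials in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
The function
$$
\frac1{2\pi i}\int_{|s|=s_0}s^{\beta-d-1}F(N,s)\,ds
$$
is holomorphic and bounded by $Cs_0^{-d}$ on $\Sigma$, and it equals $p_d(N)$ at large integers. Applying (U), after division by a power of $N$, shows that it equals $p_d(N)$ throughout $\Sigma$.

So $p_d$ is bounded at infinity, and $p_d(N)-p_d(-N)$ is exponentially small on $\Sigma_+$. Hence $p_d$ is a polynomial in $N^{-2}$. By evenness, the bound $|p_d(N)|\le Cs_0^{-d}$ holds for all complex $N$ with $|N|\ge N_0$.

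For $0<s<s_0$, the sum $\sum_dp_d(N)s^d$ is thus holomorphic in $N^{-2}$ for $|N|>N_0$, including at $N=\infty$. Its Taylor series in $N^{-2}$ must be \eqref{series}. As $N_0>s_0>s$ are arbitrary, (b) follows.
\end{proof}

\section{Characterisation of the correction terms}\label{S5}

We will obtain the $\cD_j$ from a relation between $N$ and $N'=N+1/\tau$. It is an instance of the dynamical difference equations of Tarasov and Varchenko \cite{TV}, but we derive it directly.

Assume \eqref{phys}, with $\tau$ non-real. Equation \eqref{ode} for $\widetilde\Phi=S(\theta)^{2\tau}\Phi$ can be written
$$
\partial_\theta\widetilde\Phi=\tau\big(\partial_y^2+\tfrac14N^2\big)\Big(S(y)^2\big(T(\theta)-T(y)\big)\widetilde\Phi\Big).
$$
Define $\ell_1=\cos(Ny/2)$ and $\ell_{m+1}=(mT(y)-\partial_y)\ell_m/(2m-1)$. We have
$$
(mT\pm\partial_y)(mT\mp\partial_y)=-\partial_y^2+m(m\mp1)S^{-2}-m^2/4 .
$$
By induction, $\ell_m=y^{1-m}(1+{\rm O}(y^2))$ and
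$$
S^2\big(\ell_m''+\tfrac14N^2\ell_m\big)=m(m-1)\ell_m,\qquad T\ell_m=\ell_{m+1}+b_m\big(N^2-(m-1)^2\big)\ell_{m-1},
$$
where $b_m=1/(4(2m-1)(2m-3))$. Hence the residues $X_m=\operatorname{Res}_{y=0}\ell_m\widetilde\Phi$ satisfy $X_1=0$, $X_2=\widetilde\Phi(0,\theta)$ and, for $m\ge2$,
\begin{equation}\label{X}
\frac{\partial_\theta X_m}{\tau m(m-1)}=T(\theta)X_m-X_{m+1}-b_m\big(N^2-(m-1)^2\big)X_{m-1}.
\end{equation}
Solving for $X_{m+1}$ expresses every $X_m$ as a differential operator applied to $X_2$. Put
$$
Y_m=\frac{X_m}{\prod_{j=2}^{m-1}(N-j)},\qquad(JY)_m=m(m-1)(Y_{m+1}+b_mY_{m-1}).
$$

Now set $\theta=2\pi s/N$ and $\vartheta=s\partial_s$. By \eqref{X}, $\theta^{m-2}Y_m$ is $N^{2-m}$ times a power series in $1/N$ acting on $X_2$. Its coefficients are polynomials in $s^2$, $\vartheta$ and $1/\tau$. The same holds for $\theta^l(J^lY)_2$, with the prefactor $N^{-l}$. So we can define differential operators $\cT_l$ by
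\begin{equation}\label{T}
\sum_{l\ge0}\frac{\cT_lX_2}{N^l}=\frac{N(N'+1)}{N'(N-1)}\Big(\frac N{N'}\Big)^{\vartheta}\sum_{l\ge0}\frac{(-\theta)^l}{l!}(J^lY)_2 .
\end{equation}
We have $\cT_0=1$. Since $(JY)_2=2Y_3$ and $\theta X_3=(1-\vartheta/2\tau)X_2+{\rm O}(N^{-2})$, also $\cT_1=0$.

\begin{prop}\label{shift}
For all $\beta>0$, as formal series in $1/N$,
\begin{equation}\label{sh}
\sum_j\frac{\cP^{(j)}}{(N+1/\tau)^{2j}}=\sum_l\frac{\cT_l}{N^l}\sum_j\frac{\cP^{(j)}}{N^{2j}} .
\end{equation}
\end{prop}

\begin{proof}
Take $\tau$ non-real and fix $k$. For any complex $N$, \eqref{X} has a unique formal solution $\theta^{\tau K(K-1)}(\mathbf e_K+{\rm O}(\theta))$, where $\mathbf e_K$ is the $K$-th unit vector. Its coefficients are polynomials in $N$. For large integer $N$ it is the solution coming from $\Phi_k$. By the polynomial dependence in Proposition \ref{block}, for all $N$ its component $X_2$ is therefore a constant times $N^2s^{2\tau}F_k/r_K(N)$. The constant is independent of $N$. Let $X^N$ be this solution multiplied by $r_K(N)$, and let $Y^N$ be the corresponding $Y$.

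Let $\Omega=\operatorname{diag}(m(m-1))_{m\ge2}$ and $\widetilde Y_m=X_m/\prod_{j=2}^{m-1}(N+j)$. Then \eqref{X} takes the two forms
$$
\partial_\theta Y=\tau\big(T(\theta)\Omega-NJ+\tfrac12[J,\Omega]\big)Y,\qquad
\partial_\theta\widetilde Y=\tau\big(T(\theta)\Omega-NJ-\tfrac12[J,\Omega]\big)\widetilde Y .
$$
Multiplying out the tridiagonal matrices gives $[J,[J,\Omega]]=2J^2-\Omega$. It follows that
$$
e^{-\theta J}\Omega\,e^{\theta J}=2J^2+(\Omega-2J^2)\cos\theta-[J,\Omega]\sin\theta,
$$
and so
$$
e^{-\theta J}\big(T(\theta)\Omega+\tfrac12[J,\Omega]\big)e^{\theta J}=T(\theta)\Omega-\tfrac12[J,\Omega].
$$
Thus $e^{-\theta J}Y^N$ solves the second equation with $N$ replaced by $N'$. Compare leading terms, using $r_K(N')/r_K(N)=\prod_{j=0}^{K-1}(N'+j)/(N-j)$. This gives
$$
\widetilde Y^{N'}=\frac{N'(N'+1)}{N(N-1)}\,e^{-\theta J}Y^N ,
$$
and the factor does not depend on $k$.

Take the component $m=2$, put $\theta=2\pi s/N$, and expand the coefficient of each power of $s$ for large $N$. We obtain \eqref{sh} for the expansion of the single term $s^{2\tau}F_k$. By \eqref{b1}, \eqref{b2} and \eqref{CH}, the coefficients of these expansions sum over $k$ to $\cP^{(j)}$, locally uniformly in complex $s$. So \eqref{sh} holds for non-real $\tau$ near $\tau_0$. Each coefficient in \eqref{sh} is holomorphic in $\tau$ near $\tau_0$, so it holds at $\tau_0$ too.
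\end{proof}

Equating coefficients of $N^{-2j-1}$ in \eqref{sh} proves Theorem \ref{main}(d), with $\cD_0=1$ and
\begin{equation}\label{Drec}
\cD_j=\frac\tau{2j}\sum_{i=0}^{j-1}\left(\binom{-2i}{2j+1-2i}\tau^{2i-2j-1}-\cT_{2j+1-2i}\right)\cD_i .
\end{equation}

As a check, substitute $(J^2Y)_2=12Y_4+\frac15Y_2$ and $(J^3Y)_2=144Y_5+\frac{10}7Y_3$ in \eqref{T}. This gives $\cT_2=0$ and $\cT_3=(\vartheta+1)(\vartheta+2)/6\tau^2$. Hence
$$
\cP^{(1)}=-\frac1{6\beta}\frac{d^2}{ds^2}\big(s^2\cP^{(0)}\big),
$$
which is the formula of \cite{FS1}.

For unitary matrices it is known \cite[\S3.3]{FM} that
$$
\cP^{(0)}=\frac{\pi^2s^2}3\exp\int_0^{2\pi s}u^{(0)}(t;\xi)\,\frac{dt}t,
$$
where $u^{(0)}$ is a particular $\sigma$-Painlev\'e~V transcendent. Parts (b) and (d) of Theorem \ref{main} then extend the characterisation of \cite{FM} to all orders, with no further differential equation to solve.

\begin{cor}
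Let $\beta=2$. For every $N\ge2$ and $0<s<N$, the thinned spacing density equals the convergent series
$$
\xi\sum_{j\ge0}N^{-2j}\,\cD_j\Big(\frac{\pi^2s^2}3\exp\int_0^{2\pi s}u^{(0)}(t;\xi)\,\frac{dt}t\Big).
$$
Each ratio $\cP^{(j)}/\cP^{(0)}$ is a polynomial, independent of $\xi$, in $s$ and in $u^{(0)}$ and its derivatives at $2\pi s$.
\end{cor}

To summarise, for every $\beta>0$ the limiting spacing distribution determines the one at each finite $N$, through operators which do not depend on the thinning. One point is left open. For non-integer $\beta$, we have not excluded convergence of \eqref{series} at the isolated zeros of $\Lambda$.

\end{document}
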